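# Faster Deterministic Leader Election in Directed Radio Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A radio network is a directed graph in which a listening node receives a message if and only if exactly one of its in-neighbors transmits. In *leader election*, the $n$ nodes of an unknown strongly connected network carry distinct labels from $\{1,\dots,N\}$ and must agree on one of these labels. The fastest previous deterministic algorithms perform a binary search with one broadcast for every bit of a label. For polynomial $N$ this takes $O(n\log^2 n\log\log n)$ rounds, while the best lower bound is $\Omega(n\log n)$.

We prove that $O(n\log N\log n)$ rounds suffice in every network, and that $O(n\log N\log\log N)$ rounds suffice when the diameter is known to be polylogarithmic. For $N\ge n^3$ the latter bound is optimal up to the factor $\log\log N$. Thus, in such networks, the extra logarithmic factor of binary search is unnecessary. For networks of arbitrary diameter we narrow the gap but do not close it.

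## 1. Introduction and Main Problems

We consider deterministic algorithms for unknown radio networks without collision detection. A *network* is a strongly connected directed graph whose nodes have distinct labels in $[N]=\{1,\dots,N\}$. We identify nodes with their labels. Logarithms are binary unless written $\ln$.

All nodes start together and work in synchronous rounds. In every round a node either transmits or listens. A listener with exactly one transmitting in-neighbor receives that neighbor's message. Every other node receives nothing.

Initially a node knows only its own label, the number $N$, and upper bounds $n$, $D$, $\Delta$ on the number of nodes, the diameter and the maximum in-degree, respectively. We assume that $2\le n\le N$ and $1\le D,\Delta\le n$.

**Definition 1.1.** An algorithm *elects a leader* if, in every such network, all nodes output the same label, and this label belongs to a node of the network. The least worst-case number of rounds in which this can be done is denoted by $E(n,N,D,\Delta)$.

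**Problem 1.2.** Determine or estimate $E(n,N,D,\Delta)$.

The standard approach examines the bits of the labels in turn. The remaining candidates whose current bit is $1$ broadcast a message, and the other candidates withdraw if they receive it. This takes $\log N$ broadcasts. By the lower bound for selective families [5], a broadcast that never fails needs $\Omega(n\log(N/n))$ rounds even at constant diameter. So for $N\ge n^3$ this approach costs $\Omega(n\log^2N)$ rounds, however good the broadcasting algorithm is.

**Problem 1.3.** Must leader election in directed networks be slower than broadcasting by a factor of order $\log N$?

**Remark 1.4.**
- Taking $D=\Delta=n$ covers the case in which neither parameter is known.
- We count rounds and do not restrict local computation. As in the earlier algorithms [4, 6, 9], our transmission schedules come from the probabilistic method.

### 1.1 Leader election in other work

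Binary search by repeated broadcasts goes back to Bar-Yehuda, Goldreich and Itai [1]. Chrobak, Gąsieniec and Rytter [4] used it deterministically in directed networks. Together with De Marco's broadcasting algorithm [9], it elects a leader in $O(n\log^2n\log\log n)$ rounds. For a linear label range, Czumaj and Davies [6] refined this to $O(n\log n\log D\log\log\frac{D\Delta}{n})$. Kowalski and Pelc [13] proved a lower bound of $\Omega(n\log n)$.

Algorithms faster than binary search are known in other settings. For undirected networks, Chlebus, Kowalski and Pelc [3] obtain $O(n\log^{3/2}n\sqrt{\log\log n})$ rounds. For randomized algorithms see [7, 11]. Gossiping also elects a leader, but its published deterministic bounds are larger: $O(n\log^4n)$ for linear labels [10], and Xin's $n^{1+o(1)}$ for polynomial labels, as surveyed in [10].

We use two familiar tools. Cycling through the transmission probabilities $2^{-i}$ comes from the Decay procedure [2]. Dividing the in-neighbors of a path into layers is the method of Czumaj and Rytter [8], in the form used in [6].

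## 2. Our New Results

Throughout the paper we write
$$W=\min\{n,\,D\Delta\},\qquad K=\min\Big\{\Delta,\ \frac{D\Delta}{W}\log N\Big\}.$$
Note that $D\le W$ and $K\ge1$.

**Theorem 2.1.** $E(n,N,D,\Delta)=O\big(W\log N\cdot\log(2K)\big)$.

The theorem has the following consequences.

1. Every network admits leader election in $O(n\log N\log n)$ rounds. For polynomial labels this is $O(n\log^2n)$.
2. Networks of diameter at most $D$ admit leader election in $O(n\log N\log(2D\log N))$ rounds. For linear labels and $D\ge\log n$, this removes the factor $\log\log\frac{D\Delta}{n}$ from the bound of [6].
3. Suppose that $D\le(\log N)^{O(1)}$ and $N\ge n^3$. Together with Proposition 6.1, the theorem gives
$$\Omega(n\log N)\le E(n,N,D,n)\le O(n\log N\log\log N).$$
For these networks, this settles Problem 1.2 up to a factor $\log\log N$ and answers Problem 1.3 in the negative.
4. If $D\Delta\le n$, then $O(D\Delta\log N\log\log N)$ rounds suffice. For bounded in-degree, $O(D\log N)$ rounds suffice.

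For arbitrary diameter and polynomial labels, the upper and lower bounds still differ by a factor $\log n$.

Here is the idea of the proof. A reliable broadcast pays for the adversary's choice of labels, about $\log N$ bits per node. The adversary makes this choice only once, yet binary search pays for it in every broadcast. We use short broadcasts, called *waves*, which are allowed to fail. Once a path and its in-neighbors are fixed, a delay along the path can be described with $O(1)$ further bits per node. It follows that few waves fail between any given pair of nodes (Theorem 4.1). Encoding the labels with an error-correcting code makes these failures harmless.

## 3. Some Useful Constructions

We need two standard objects. The first is a code of logarithmic length. Put
$$R=\lceil16\ln N\rceil .$$

**Lemma 3.1.** There is a map $c:[N]\to\{0,1\}^R$ such that the words of any two distinct labels differ in at least $R/4$ coordinates.

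*Proof.* Choose the words independently and uniformly at random. By Hoeffding's inequality, a given pair violates the requirement with probability at most $e^{-R/8}\le N^{-2}$. There are fewer than $N^2$ pairs. ∎

The second object is a selective family. We use the following form of a result of Komlós and Greenberg [12]; see also [5].

**Lemma 3.2.** There is an absolute constant $c_0$ with the following property. For all $N\ge2$ and $1\le k\le N$ there are sets $F_1,\dots,F_m\subseteq[N]$, with $m\le c_0k\log N$, such that every nonempty $S\subseteq[N]$ with $|S|\le k$ satisfies $|S\cap F_p|=1$ for some $p$.

We apply it with
$$k_0=\Big\lfloor\frac{W}{D\log N}\Big\rfloor .$$
If $k_0=0$, we use no sets and put $m=0$. In both cases
$$mD\le c_0W. \tag{1}$$

Sets with more than $k_0$ elements will be handled by the *scales*
$$I=\{i\in\mathbb Z_{\ge0}: k_0<2^i<2\Delta\}.$$
If $k_0<s\le\Delta$, then $\lceil\log s\rceil\in I$. Since $k_0+1\ge\max\{1,W/(D\log N)\}$, we have $\Delta/(k_0+1)\le K$. Hence
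$$|I|\le\log K+2. \tag{2}$$

Finally, fix an integer constant $C\ge\max\{5,\,4c_0+2\}$ so large that
$$(2C)^2\,e^{14}\,(5/6)^{C/2}\le e^{-10}, \tag{3}$$
and put $T=CW$.

## 4. Waves That Rarely Fail

A *table* consists of bits $\xi(r,t,i,v)$ for $r\in[R]$, $t\in[T]$, $i\in I$ and $v\in[N]$. A table defines $R$ waves, as follows.

Wave $r$ starts from a set of *sources*, which hold a message. It lasts $T$ *steps*, each of $|I|+1$ rounds. A node is *active* in step $t$ if it is a source or has received the message in an earlier step of this wave. Inactive nodes listen. The rounds of step $t$ are these.

- There is one round for each $i\in I$. In it, an active node $v$ transmits the message if and only if $\xi(r,t,i,v)=1$.
- There is one *extra* round, which is idle if $m=0$. Otherwise, divide the steps into consecutive blocks of $m$ steps, the last of which may be incomplete. In the extra round of the $p$-th step of a block, $v$ transmits if and only if $v\in F_p$ and $v$ was active in the first step of that block.

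The wave *reaches* a node if the node is a source or receives the message during the wave. Otherwise the wave *misses* it.

**Theorem 4.1.** There is a table with the following property. Take any network, any two nodes $a,b$, and any source sets $X_1,\dots,X_R$ for the $R$ waves. Then there are fewer than $R/8$ indices $r$ for which $a\in X_r$ and wave $r$ misses $b$.

The source sets are arbitrary, so each may depend on the outcomes of the earlier waves.

The proof has three parts. We show that a miss leaves a short certificate, count the certificates, and then choose the table at random.

### 4.1 A certificate for a miss

**Definition 4.2.** A *layering* is a sequence $\mathcal L=(L_1,\dots,L_\ell)$, $\ell\ge1$, of disjoint nonempty subsets of $[N]$ of total size at most $W$. A pair $(j,i)$ is *relevant* if $j\in[\ell]$, $i\in I$ and $2^i<2|L_j|$.

A *delay pattern* for $\mathcal L$ assigns to every relevant pair an interval of steps $J_{j,i}\subseteq[T]$, possibly empty. If the interval is nonempty, the pattern also assigns sets
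$$A_{j,i}\subseteq B_{j,i}\subseteq L_j\qquad\text{with}\qquad 2^{i-1}<|A_{j,i}|\le|B_{j,i}|\le2^i .$$
The nonempty intervals must be disjoint, must occur in the lexicographic order of $(j,i)$, and must contain at least $T/2$ steps in total.

A step $t\in J_{j,i}$ is *clear in wave $r$* if exactly one $v\in B_{j,i}$ has $\xi(r,t,i,v)=1$, and this $v$ belongs to $A_{j,i}$. The pattern is *realized in wave $r$* if none of its steps is clear in wave $r$.

These notions involve the table but make no reference to a network.

**Lemma 4.3.** For every network and every two distinct nodes $a,b$ there is a layering $\mathcal L$, depending only on the network and on $a,b$, with the following property. If $a$ is a source of wave $r$ and this wave misses $b$, then some delay pattern for $\mathcal L$ is realized in wave $r$.

*Proof.* Fix a shortest path $a=v_0,v_1,\dots,v_\ell=b$, so that $\ell\le D$. For $j\in[\ell]$, let $L_j$ consist of the nodes that have an arc to $v_j$ and no arc to any $v_{j'}$ with $j'>j$.

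These sets are disjoint and each has at most $\Delta$ elements, so their total size is at most $W$. As the path is shortest, $v_{j-1}\in L_j$. Thus $\mathcal L=(L_1,\dots,L_\ell)$ is a layering.

Suppose that wave $r$ has $a$ among its sources and misses $b$. Let $j(t)$ be the largest index $j$ for which $L_j$ contains a node that is active in step $t$. This is well defined since $a\in L_1$, and it is nondecreasing in $t$. Hence
$$P_j=\{t\in[T]:j(t)=j\}$$
is an interval. For $t\in P_j$, let $S_t$ be the set of nodes of $L_j$ that are active in step $t$. The sets $S_t$ are nonempty, and they increase along $P_j$. We record two facts about $t\in P_j$.

(a) The active in-neighbors of $v_j$ are exactly the nodes of $S_t$. Indeed, every in-neighbor of $v_j$ lies in some $L_{j'}$ with $j'\ge j$, and the layers beyond $L_j$ contain no active node.

(b) The node $v_j$ listens throughout step $t$. It receives nothing in this step, unless $t$ is the last step of $P_j$. For $j=\ell$ this holds because the wave misses $b$. For $j<\ell$ we have $v_j\in L_{j+1}$. So $v_j$ is inactive in step $t$, and if it receives the message, then $j(t+1)>j$ whenever $t<T$.

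Discard the last step of every nonempty $P_j$. Next, discard the remaining steps with $|S_t|\le k_0$. We claim that this second operation removes at most $2m$ steps from each $P_j$.

If $k_0=0$, it removes none. Otherwise the steps in question form an initial segment of $P_j$. If there were more than $2m$ of them, they would include a complete block, with first step $t_0$, say. By (a), the in-neighbors of $v_j$ that transmit in the extra round of the $p$-th step of this block are exactly the nodes of $S_{t_0}\cap F_p$. By Lemma 3.2, one of these intersections is a singleton. Then $v_j$ receives the message, contrary to (b). This proves the claim.

By (1), the total number of discarded steps is at most
$$D(2m+1)\le(2c_0+1)W\le T/2 .$$

Let $J_{j,i}$ consist of the remaining steps $t\in P_j$ with $2^{i-1}<|S_t|\le2^i$. Every remaining step of $P_j$ has $k_0<|S_t|\le|L_j|\le\Delta$, so it belongs to $J_{j,i}$ for a relevant pair $(j,i)$. Since $S_t$ increases along $P_j$, the sets $J_{j,i}$ are intervals and occur in lexicographic order. For nonempty $J_{j,i}$, let $A_{j,i}$ and $B_{j,i}$ be the sets $S_t$ at its first and its last step. This defines a delay pattern.

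Finally, take $t\in J_{j,i}$. We have $A_{j,i}\subseteq S_t\subseteq B_{j,i}$. If $t$ were clear, then exactly one node of $S_t$ would transmit in the round of scale $i$. This contradicts (a) and (b). So the pattern is realized. ∎

### 4.2 Counting the certificates

The next bound does not depend on $N$. This is where the saving comes from.

**Lemma 4.4.** Every layering has at most $\big((2C)^2e^{14}\big)^W$ delay patterns.

*Proof.* We first count the intervals. A layer of size $k$ occurs in at most $\lceil\log k\rceil+1\le k$ relevant pairs, so there are at most $W$ relevant pairs. List them lexicographically and write each interval as $(x,y]$, with $x=y$ for an empty one. We may choose the endpoints so that they form a nondecreasing sequence in $\{0,\dots,T\}$. The number of choices for the intervals is therefore at most
$$\binom{T+2W}{2W}\le\Big(\frac{e(C+2)}{2}\Big)^{2W}\le(2C)^{2W}.$$

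We turn to the sets. Fix a relevant pair $(j,i)$, and write $k=|L_j|$ and $q=2^i<2k$. Put $z=\sqrt{q/(2k)}<1$. The number of pairs $A\subseteq B\subseteq L_j$ with $|B|\le q$ is
$$\sum_{s\le q}\binom ks2^s\le z^{-q}(1+2z)^k\le\exp\Big(\frac qz+2zk\Big)=\exp\big(2\sqrt{2qk}\big).$$
This count includes $A=B=\emptyset$, which we use for an empty interval. Summing the exponents over the powers of two $q<2k$ gives at most
$$2\sqrt{2k}\cdot\frac{\sqrt{2k}}{1-2^{-1/2}}\le14k .$$
So the sets in all the layers together can be chosen in at most $e^{14W}$ ways. ∎

### 4.3 Proof of Theorem 4.1

Choose the bits of the table independently, with $\Pr[\xi(r,t,i,v)=1]=2^{-i}$.

Fix a layering, a delay pattern for it, and a wave $r$. A step $t\in J_{j,i}$ is clear with probability
$$|A_{j,i}|\,2^{-i}\,(1-2^{-i})^{|B_{j,i}|-1}\ \ge\ \frac12\,(1-2^{-i})^{2^i-1}\ \ge\ \frac1{2e}\ >\ \frac16 ,$$
where $0^0=1$ in the case $i=0$. Different steps use different bits of the table. So the pattern is realized with probability at most $(5/6)^{T/2}$.

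Call wave $r$ *bad for* $\mathcal L$ if some delay pattern for $\mathcal L$ is realized in it. By Lemma 4.4 and (3),
$$\Pr[\text{wave $r$ is bad for }\mathcal L]\le\big((2C)^2e^{14}(5/6)^{C/2}\big)^W\le e^{-10W}.$$
For a fixed $\mathcal L$, these events are independent as $r$ varies. Consequently,
$$\Pr[\text{at least $R/8$ waves are bad for }\mathcal L]\le2^R\,e^{-10WR/8}.$$

A layering of total size $w$ is determined by a list of $w$ labels and the places where the list is cut into layers. The number of layerings is thus at most
$$\sum_{w=1}^WN^w2^{w-1}\le(2N)^W\le e^{WR/8},$$
since $\ln(2N)\le2\ln N\le R/8$. The probability that some layering has at least $R/8$ bad waves is therefore at most
$$e^{WR/8}\cdot e^{WR}\cdot e^{-10WR/8}=e^{-WR/8}<1 .$$

Fix a table for which every layering has fewer than $R/8$ bad waves. Take a network and two nodes $a,b$. If $a=b$, there is nothing to prove. Otherwise, let $\mathcal L$ be the layering given by Lemma 4.3. Every wave that has $a$ as a source and misses $b$ is bad for this one layering. The theorem follows. ∎

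## 5. Electing a Leader with Unreliable Waves

We now prove Theorem 2.1. All nodes use the same code $c$, the same selective family, and the same table with fewer than $R/8$ bad waves for every layering. Each of these can be found by a finite search from $n,N,D,\Delta$.

The algorithm has two parts. All nodes relay every wave in both parts.

1. **Elimination.** Initially every node is a candidate. For $r=1,\dots,R$, run wave $r$ with a fixed one-bit message. Its sources are the current candidates $v$ with $c(v)_r=1$. A candidate $v$ with $c(v)_r=0$ withdraws if the wave reaches it.
2. **Announcement.** Run the $R$ waves again. Every remaining candidate is a source of all of them, and the message is its label. A candidate outputs its own label. Every other node outputs the label that it receives.

**Proposition 5.1.** Exactly one candidate remains after the elimination.

*Proof.* A candidate can withdraw in wave $r$ only if this wave has a source. A source does not withdraw in that wave. So the set of candidates never becomes empty.

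Suppose that two distinct candidates $a$ and $b$ remain. Their words differ in at least $R/4$ coordinates. After exchanging $a$ and $b$ if necessary, there are at least $R/8$ indices $r$ with
$$c(a)_r=1\qquad\text{and}\qquad c(b)_r=0 .$$
Both nodes were candidates throughout the elimination. So $a$ was a source of each of these waves, and each of them missed $b$, as otherwise $b$ would have withdrawn. This contradicts Theorem 4.1. ∎

*Proof of Theorem 2.1.* By Proposition 5.1, the announcement has a single source $a$. By Theorem 4.1, every node is missed by fewer than $R/8$ of its $R$ waves. Thus every node outputs $a$.

By (2), the number of rounds is
$$2RT(|I|+1)\le2RCW(\log K+3)=O\big(W\log N\log(2K)\big).\qquad∎$$

No message of the algorithm is longer than one label.

## 6. A Lower Bound at Diameter One

Lower bounds of the following kind are known [5, 13]. We include a short parity argument to match our conventions, in which $n$ is an upper bound on the number of nodes.

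**Proposition 6.1.** If $N\ge n^3$, then for every $D$,
$$E(n,N,D,n)\ge\frac16\Big\lfloor\frac n2\Big\rfloor\log N .$$

*Proof.* Consider an algorithm that elects a leader within $\tau$ rounds. Run it at a node $v$ that never receives a message. Let $x_v\in\mathbb F_2^\tau$ record the rounds in which $v$ transmits, and let $f(v)$ be its output.

Either $f$ takes at least $\sqrt N$ values, or it takes some value at least $\sqrt N$ times. So there is a set $P$ of at least $\sqrt N-1$ labels on which $f$ is either injective, or constant with a value outside $P$.

Put $h=\lfloor n/2\rfloor$ and suppose that $\binom{|P|}{h}>2^\tau$. Then two distinct $h$-subsets of $P$ have the same sum of the vectors $x_v$. Their symmetric difference $S$ satisfies $2\le|S|\le n$ and $\sum_{v\in S}x_v=0$.

Run the algorithm on the complete directed graph on $S$. By induction on the rounds, an even number of nodes transmit in each round, and no message is ever received. So each $v\in S$ outputs $f(v)$. These outputs either disagree or name a label outside $S$, a contradiction.

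It follows that
$$\tau\ge\log\binom{|P|}{h}\ge h\log\frac{|P|}{h}\ge h\log\frac{\sqrt N}{n}\ge\frac h6\log N.\qquad∎$$

## 7. Open Problems

**Problem 7.1.** For polynomial labels and arbitrary diameter, $E$ lies between $\Omega(n\log n)$ and $O(n\log^2n)$. Can a leader be elected in $n(\log n)^{1+o(1)}$ rounds?

**Problem 7.2.** Do $O(n\log N)$ rounds suffice when the diameter is bounded? Our remaining factor $\log\log N$ is the number of scales between $n/\log N$ and $n$.

**Problem 7.3.** Our waves rely on a common round counter to agree on the scale. Is there an analogue of Theorem 4.1 when the nodes wake up at different times and have only local clocks?
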